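# The Critical Value of the One-Dimensional Contact Process with Fast Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contact process on $\mathbb Z$ combined with a voter model that runs at rate $\theta$. For nearest neighbor interaction, Durrett, Liggett and Zhang showed that the critical birth rate $\lambda_c(\theta)$ has order $\sqrt\theta$. They suggested that their lower bound $\sqrt{\theta/2}$ might be sharp and left open the problem of finding a reasonable upper bound. We prove that $\frac12(1+\sqrt{1+4\theta})\le\lambda_c(\theta)\le 1+\sqrt{1+2\theta}$, so the suggested constant is not the right one. We then prove that $\lambda_c(\theta)/\sqrt\theta$ converges and that the limit is universal: for every symmetric irreducible finite range kernel with second moment $\sigma^2$, we have $\lambda_c(\theta)\sim c_*\sqrt{2\theta}/\sigma$, with the same constant $c_*\in[1,\sqrt2]$. The proof uses an approximate duality between models on different lattices.

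## 1. Introduction

### 1.1. Background and motivation

The critical value of the contact process is not known explicitly in any dimension, and much work has gone into regimes where it can be found asymptotically. For long range interaction see Bramson, Durrett and Swindle [2] and Durrett and Perkins [7]. For rapid stirring see Konno [12] and Berezin and Mytnik [1].

Durrett, Liggett and Zhang [6] studied a third regime. Particles on $\mathbb Z^d$ die at rate $1$. Across each nearest neighbor edge, births occur at rate $\lambda$ and voter events occur at rate $\theta$. Let $\lambda_c(\theta)$ be the threshold for the existence of a nontrivial stationary distribution.

**Theorem 1.1** ([6]). *Let $\theta\to\infty$. If $d\ge3$, then $\lambda_c(\theta)\to1/(2d\rho_d)$, where $\rho_d$ is the escape probability of simple random walk. If $d=2$, then $\lambda_c(\theta)/\log\theta\to1/(4\pi)$. If $d=1$, then*
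$$\frac1{\sqrt2}\le\liminf\frac{\lambda_c(\theta)}{\sqrt\theta}\le\limsup\frac{\lambda_c(\theta)}{\sqrt\theta}<\infty .$$

Thus only $d=1$ was left open. The authors of [6] remarked that $1/\sqrt2$ might be the correct constant, and that it seems difficult to prove this or even to obtain a reasonable upper bound. We know of no later improvement.

In one dimension, coalescence of ancestral lines remains visible on the time scale of deaths, so there is no branching approximation. The natural continuum object is the Brownian net with killing of Newman, Ravishankar and Schertzer [15], which is built on the net of Sun and Swart [17]. A percolation transition for it is proved in [15]. However, convergence on bounded time intervals does not by itself give convergence of critical values.

Our main tool comes from Jamchi Fugenfirov and Mytnik [11]. To find the limit of a particle system, they run it against a second process to which it is not dual, and show that the mismatch between the two generators vanishes. Approximate duality had earlier been used for uniqueness problems by Mytnik [13, 14]; see also [8, Section 4.4].

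We apply this idea to two contact processes with fast voting that have different rates and different kernels. Each is self-dual, but they are not dual to each other. We smooth the duality function, and we average the mismatch over time and over the relative position of the two processes. After this averaging, only first moments are needed.

### 1.2. Paper overview

Section 2 defines the model and states the results. Section 3 proves the explicit bounds, and Section 4 contains moment estimates. In Section 5 we identify a threshold for the nearest neighbor model along one subsequence of voter rates. In Section 6, approximate duality transfers this threshold to all large voter rates and all kernels.

## 2. Our Model and Main Results

### 2.1. Description of the Model

Let $p:\mathbb Z\to[0,\infty)$ be symmetric, with $p(0)=0$ and with finite support that generates $\mathbb Z$. Put $\sigma^2=\sum_jj^2p(j)$. The *nearest neighbor model* of [6] has $p(\pm1)=1$ and $p=0$ elsewhere, so $\sigma^2=2$.

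We identify subsets of $\mathbb Z$ with their indicators and write $\#A$ for cardinality. Fix $\lambda,\theta>0$. In configuration $\xi$, the site $x$ flips
$$0\to1\ \text{ at rate }(\lambda+\theta)\sum_yp(y-x)\xi(y),\qquad 1\to0\ \text{ at rate }1+\theta\sum_yp(y-x)(1-\xi(y)).$$
Denote the generator by $\mathcal G$.

We construct the process from independent Poisson processes: death marks at each site at rate $1$, birth arrows $x\to y$ at rate $\lambda p(y-x)$, and voter arrows $x\to y$ at rate $\theta p(y-x)$. A *path* is a right-continuous step function of time that jumps only along arrows. It may not stay at a site at the time of a death mark there or of a voter arrow into it. Let $\xi^A_t$ be the set of positions at time $t$ of the paths that start in $A$ at time $0$.

The process is additive, that is, $\xi_t^{A\cup B}=\xi_t^A\cup\xi_t^B$, and it is increasing in $\lambda$. In the nearest neighbor model, two paths that change order must meet, and at the meeting point one may switch from one to the other.

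The law of $\xi_t^{\mathbb Z}$ decreases to the upper invariant measure $\mu$. Define
$$\lambda_c(\theta)=\inf\{\lambda:\ \mu\ne\delta_\emptyset\}.$$

### 2.2. Main Results

Our first result holds for every voter rate.

**Theorem 2.1.** *For the nearest neighbor model and every $\theta>0$,*
$$\frac{1+\sqrt{1+4\theta}}2\le\lambda_c(\theta)\le1+\sqrt{1+2\theta}.$$

Equivalently, $1\le\lambda_c^2/(\lambda_c+\theta)\le2$. As $\theta\downarrow0$ these become the classical bounds $1\le\lambda_c\le2$ for the contact process. As $\theta\to\infty$ they rule out the constant $1/\sqrt2$.

Our second result gives the first order asymptotics.

**Theorem 2.2.** *There is a constant $c_*\in[1,\sqrt2]$ such that, for every kernel $p$ as in Section 2.1,*
$$\lim_{\theta\to\infty}\frac{\lambda_c(\theta)}{\sqrt\theta}=\frac{\sqrt2}{\sigma}\,c_* .$$
*In particular, $\lambda_c(\theta)/\sqrt\theta\to c_*$ for the nearest neighbor model.*

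**Remark 2.3.** The constant $c_*$ is defined in (5.2) as the point where a limiting edge speed changes sign. We do not obtain a closed formula for it, nor a rate of convergence. We expect that it is the percolation threshold of the Brownian net with killing, suitably normalized. We neither prove nor use this.

## 3. Explicit Bounds. Proof of Theorem 2.1

Put $\beta=\lambda+\theta$ and $q=\theta/\beta$. We begin with the self-duality of the model, which is known; see Sudbury and Lloyd [16] and Swart [18]. The lemma holds for general $p$.

**Lemma 3.1.** *Let $B$ be finite and let $f_B(\xi)=q^{\#(\xi\cap B)}$. Then*
$$\mathcal Gf_B(\xi)=\lambda f_B(\xi)\Big[\sum_{x<y}p(y-x)(\xi(x)-\xi(y))(1_B(x)-1_B(y))+\frac{\#(\xi\cap B)}\theta\Big].\tag{3.1}$$
*Consequently, for every $A\subset\mathbb Z$,*
$$\mathbb E\,q^{\#(\xi_t^A\cap B)}=\mathbb E\,q^{\#(A\cap\xi_t^B)},\tag{3.2}$$
*and*
$$(1-q)\,\mu(\xi(0)=1)=\mathbb P(\xi_t^{\{0\}}\neq\emptyset\text{ for all }t).\tag{3.3}$$

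*Proof.* A pair with $\xi(x)=1$ and $\xi(y)=0$ contributes to $\mathcal Gf_B/f_B$ the amount
$$p(y-x)\big[\theta(q^{-1}-1)1_B(x)+\beta(q-1)1_B(y)\big]=\lambda p(y-x)(1_B(x)-1_B(y)).$$
Deaths contribute $(q^{-1}-1)\#(\xi\cap B)$. This proves (3.1).

The right side of (3.1) is symmetric in $\xi$ and $B$. This gives (3.2) for finite $A$, and monotone convergence gives the general case.

Finally, take $A=\mathbb Z$ and $B=\{0\}$, and let $t\to\infty$. On survival $\#\xi_t^{\{0\}}\to\infty$, because sets of bounded cardinality die out in unit time with probability bounded below. This gives (3.3). ∎

Thus $\lambda_c$ is also the threshold for survival from finite sets. In the rest of this section the model is nearest neighbor.

### 3.1. The lower bound

As in Griffeath [9], we close the stationarity equations with an inequality. Here we apply them to the functions $f_B$.

Suppose that $\mu\ne\delta_\emptyset$. Under $\mu(\,\cdot\mid\xi(0)=1)$, define for $j,k\ge1$
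$$X_j=q^{\#(\xi\cap[1-j,-1])},\quad Y_k=q^{\#(\xi\cap[1,k-1])},\quad F(k)=\mathbb EY_k,\quad G(j,k)=\mathbb E(X_jY_k).$$
The measure $\mu$ is invariant under translations and reflections. Integrating (3.1) with $B=\{1,\dots,n\}$ against $\mu$ therefore gives
$$2\beta\big(F(n+1)-qF(n)\big)=\sum_{j=1}^nG(j,n+1-j),\qquad n\ge1.\tag{3.4}$$

Let $D(n)=F(n)-q^{n-1}$, so that $0\le D\le1$ and $D(1)=0$. Since $X_j\ge q^{j-1}$ and $Y_k\ge q^{k-1}$, we have $\mathbb E[(X_j-q^{j-1})(Y_k-q^{k-1})]\ge0$. This means that
$$G(j,k)\ge q^{j+k-2}+q^{j-1}D(k)+q^{k-1}D(j).$$
For $0<z<1$ put $\hat D=\sum_nD(n)z^n$ and $g=z/(1-qz)$. Multiply (3.4) by $z^{n+1}$ and sum over $n$ to obtain
$$2\beta(1-qz)\hat D\ge g^2+2g\hat D .$$
As $0\le\hat D<\infty$, this forces $\beta(1-qz)^2>z$. Letting $z\uparrow1$ gives $\lambda^2\ge\lambda+\theta$, which is the lower bound.

### 3.2. The upper bound

We use the method of Holley and Liggett [10]. We show that the probability that a suitable renewal process misses $A$ is a superharmonic function of $A$.

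Assume $\lambda>1+\sqrt{1+2\theta}$. Now define $F$ by $F(1)=1$ and
$$2\beta F(n+1)-2\theta F(n)=\sum_{j=1}^nF(j)F(n+1-j),\qquad n\ge1.\tag{3.5}$$
Its generating function $\varphi(z)=\sum_nF(n)z^n$ satisfies
$$\varphi^2-2(\beta-\theta z)\varphi+2\beta z=0.\tag{3.6}$$
Hence, for large $s$,
$$\varphi(1/s)=\beta-\frac\theta s-\frac\beta s\sqrt{(s-t_-)(s-t_+)},\qquad t_\pm=\frac{(\sqrt{1+2\theta}\pm1)^2}{2\beta}.$$
This is the Stieltjes transform of the Marchenko–Pastur law with density $\beta\sqrt{(t_+-t)(t-t_-)}/(\pi t)$ on $[t_-,t_+]$. So $F(n)$ is the $(n-1)$-th moment of that law. Our assumption on $\lambda$ says that $t_+<1$. Therefore $F$ is decreasing and summable.

Let $\Xi\subset\mathbb Z$ be the stationary renewal process whose gaps are at least $n$ with probability $F(n)$. Let $\rho>0$ be its density and let $u(n)=\mathbb P(n\in\Xi\mid0\in\Xi)$. Since $\sum_{j=0}^nu(j)F(n+1-j)=1$, equation (3.6) gives
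$$(1-z)\sum_{n\ge0}u(n)z^n=\frac z{\varphi(z)}=1-qz-\frac{\varphi(z)}{2\beta}.$$
That is,
$$2\beta u(1)=2\lambda-F(1),\qquad 2\beta(u(n+1)-u(n))=-F(n+1)\quad(n\ge1).\tag{3.7}$$

**Lemma 3.2.** *Let $h(A)=\mathbb P(\Xi\cap A=\emptyset)$. Then $\mathcal Gh(A)\le0$ for every finite $A$.*

*Proof.* Given $x\in\Xi$, let $L(x)$ and $R(x)$ be the probabilities that $\Xi$ misses $A\cap(-\infty,x)$ and $A\cap(x,\infty)$, respectively. The renewal property gives $h(A\setminus\{x\})-h(A\cup\{x\})=\rho L(x)R(x)$. Hence
$$\rho^{-1}\mathcal Gh(A)=\sum_{x\in A}L(x)R(x)+\sum_{x\in A,\ y\notin A,\ |x-y|=1}\big[\theta L(x)R(x)-\beta L(y)R(y)\big].\tag{3.8}$$
Define the nonnegative numbers
$$P_x=\sum_{a\in A,\,a\le x}L(a)F(x+1-a),\qquad Q_x=\sum_{c\in A,\,c>x}R(c)F(c-x).$$
Splitting according to the leftmost point of $\Xi\cap A$ gives $L(x)=1-\sum_{a\in A,\,a<x}u(x-a)L(a)$. There is a symmetric formula for $R$. By (3.7),
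$$\begin{aligned}P_x&=2\beta\big(L(x+1)-L(x)\big)+2\lambda1_A(x)L(x),\\ Q_x&=2\beta\big(R(x)-R(x+1)\big)+2\lambda1_A(x+1)R(x+1).\end{aligned}\tag{3.9}$$
Expand the finite sum $\sum_xP_xQ_x$ and apply (3.5) with $n=c-a$. This gives
$$\sum_xP_xQ_x=2\sum_{c\in A}R(c)\big(\beta P_c-\theta P_{c-1}-\beta L(c)\big)=2\sum_{a\in A}L(a)\big(\beta Q_{a-1}-\theta Q_a-\beta R(a)\big).$$
Average the two expressions, solve for $\sum_{x\in A}L(x)R(x)$, and substitute into (3.8). The result is $2\beta\rho^{-1}\mathcal Gh(A)=\sum_xT_x$, where
$$\begin{aligned}T_x={}&P(\beta iR-\theta jR')+Q(\beta jL'-\theta iL)-PQ\\&+2\beta\big[i(1-j)(\theta LR-\beta L'R')+j(1-i)(\theta L'R'-\beta LR)\big].\end{aligned}$$
Here $i=1_A(x)$ and $j=1_A(x+1)$. Unprimed quantities are evaluated at $x$, and primed ones at $x+1$. We use (3.9) in each case.

- If $i=j=0$, then $T_x=-PQ$.
- If $i=j=1$, then $P=2(\beta L'-\theta L)$ and $Q=2(\beta R-\theta R')$, so $T_x=0$.
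- If $i=0$ and $j=1$, then $\beta L'=\beta L+P/2$ and $Q=2(\beta R-\theta R')$. Hence $T_x=-\theta PR'-PQ/2+2\beta\theta(L'-L)R'=-PQ/2$.
- If $i=1$ and $j=0$, then $T_x=-PQ/2$ by symmetry.

Thus every $T_x$ is nonpositive. ∎

By Lemma 3.2, $h(\xi_t^{\{0\}})$ is a bounded supermartingale. Since $h(\emptyset)=1$, the extinction probability is at most $h(\{0\})=1-\rho<1$. By (3.3), this proves the upper bound and completes the proof of Theorem 2.1. ∎

## 4. Moment computations for the rescaled process

Return to a general kernel and set
$$\delta=\sqrt{2/(\sigma^2\theta)},\qquad b=\lambda\sigma/\sqrt{2\theta}.$$
Replace $p$ by $2p/\sigma^2$, so that $\sum_jj^2p(j)=2$. Move the process to $\delta\mathbb Z$ and write $p_{xy}=p((y-x)/\delta)$. Voter arrows now have rate $\delta^{-2}p_{xy}$, birth arrows have rate $b\delta^{-1}p_{xy}$, and $q=(1+b\delta)^{-1}$. Theorem 2.2 asserts that the critical value of $b$ tends to $c_*$ as $\delta\to0$.

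From now on $\delta$ is small. The constants $C,c>0$ depend only on $b$ and the kernels, unless we say otherwise. For $A\subset\delta\mathbb Z$ let
$$\bar A=\bigcup_{x\in A}[x-\tfrac\delta2,x+\tfrac\delta2),\qquad |A|=\delta\,\#A,\qquad N(A)=\sum_{x\in A,\,y\notin A}p_{xy}.$$
For Borel sets, $|\cdot|$ denotes Lebesgue measure. Fix a sequence of $p$-steps from $0$ to $1$. Applying its translates to the endpoints of $\bar A$ shows that
$$\#\partial\bar A\le CN(A).\tag{4.1}$$
Let $\Delta_\delta f(x)=\delta^{-2}\sum_jp(j)(f(x+j\delta)-f(x))$. The symmetry of $p$ gives
$$\sum_{x\in A,\,y\notin A}p_{xy}(f(y)-f(x))=\delta^2\sum_{x\in A}\Delta_\delta f(x).\tag{4.2}$$

Let $\Lambda$ be an interval, possibly $\mathbb R$, and let $A\subset\Lambda$ be finite. The process $\xi^{A,\Lambda}$ uses only paths that stay in $\Lambda$. Its generator $\mathcal G^\Lambda$ is obtained by suppressing all flips $0\to1$ outside $\Lambda$. Put
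$$\Phi(A)=\delta^{-1}\sum_{x\in A,\,y\notin\Lambda}p_{xy}.$$
For fixed $\delta$, the number of occupied sites is dominated by a Yule process. This justifies the uses of Dynkin's formula below.

**Lemma 4.1.** *Let $\xi=\xi^{A,\Lambda}$. For $t\ge0$,*
$$\mathbb E|\xi_t|+\int_0^t\mathbb E\big[N(\xi_s)+\Phi(\xi_s)\big]ds\le Ce^{Ct}|A|.\tag{4.3}$$
*If $0<h\le1$ and $\delta\le c\sqrt h$, then*
$$\int_t^{t+h}\mathbb EN(\xi_s)\,ds\le C\sqrt h\,e^{Ct}|A|.\tag{4.4}$$

*Proof.* Fix an even function $\psi_0\in C_c^\infty(\mathbb R)$ with $\psi_0\ge0$, $\psi_0(0)=1$ and $\int\psi_0=1/8$. For $a\ge b+1$ put
$$\psi(x)=a\psi_0(ax),\qquad\psi_A(x)=\delta\sum_{y\in A}\psi(x-y),\qquad W(A)=|A|-\delta\sum_{x\in A}\psi_A(x).$$
If $a\delta$ is small enough, then on $\delta\mathbb Z$ we have $\psi_A\le1/4$ and $|\Delta_\delta\psi_A|\le Ca^2$, and also $a\delta\le1/4$. In particular $\frac34|A|\le W(A)\le|A|$.

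Adding a site $y$ increases $W$ by $\delta(1-2\psi_A(y)-a\delta)$, which lies in $[\delta/4,\delta]$. Removing a site $x$ decreases $W$ by $\delta(1-2\psi_A(x)+a\delta)>0$. By (4.2), the voter part of $\mathcal GW$ equals
$$-2\delta\sum_{x\in A}\Delta_\delta\psi_A(x)-2aN(A).$$
Birth arrows contribute at most $bN(A)$, and deaths contribute a nonpositive amount. The flips suppressed outside $\Lambda$ would have contributed at least $\Phi(A)/4$. Therefore
$$\mathcal G^\Lambda W(A)\le Ca^2|A|-aN(A)-\Phi(A)/4 .$$
Take $a=b+1$ and apply Gronwall's lemma to get (4.3). Then take $a=(b+1)/\sqrt h$ and integrate over $[t,t+h]$ to get (4.4). ∎

**Lemma 4.2.** *Let $w:\mathbb R\to[0,1]$ be smooth, let $w_x$ be its average over $[x-\delta/2,x+\delta/2)$, and let $H(A)=\exp(-b\int_{\bar A}w)$. For finite $A$,*
$$\begin{aligned}\frac{\mathcal GH(A)}{H(A)}={}&b\int_{\bar A}(w-\Delta_\delta w)+b^2\sum_{x\in A,\,y\notin A}p_{xy}\Big[\frac{w_x^2-w_y^2}2-w_y(1-w_y)\Big]\\&+O(\delta)\Big(\int_{\bar A}w+\sum_{x\in A,\,y\notin A}p_{xy}(w_x+w_y)\Big).\end{aligned}$$
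*Moreover, $|\mathcal G^\Lambda H(A)-\mathcal GH(A)|\le C\Phi(A)\sup_{y\notin\Lambda}w_y$.*

*Proof.* The ratio $\mathcal GH/H$ equals
$$\sum_{x\in A}(e^{b\delta w_x}-1)+\delta^{-2}\sum_{x\in A,\,y\notin A}p_{xy}\big[(e^{b\delta w_x}-1)+(1+b\delta)(e^{-b\delta w_y}-1)\big].$$
Expand the exponentials and apply (4.2) to the terms of order $\delta^{-1}$. For $\mathcal G^\Lambda$, the last term in the bracket is omitted when $y\notin\Lambda$. This gives the second assertion. ∎

Fix an even smooth probability density $\chi$ supported in $[-1,1]$, and write $\chi_\eta(x)=\eta^{-1}\chi(x/\eta)$.

**Lemma 4.3.** *Let $I$ be a bounded interval at distance at least $2$ from $\Lambda^c$, and let $u(t)=\mathbb E\exp(-b|\bar\xi_t^{A,\Lambda}\cap I|)$. If $t\le t'\le t+h$, $h\le1$ and $\delta\le c\sqrt h$, then*
$$|u(t')-u(t)|\le C\sqrt h\,e^{Ct}(1+|A|).$$

*Proof.* Replace $1_I$ by $w=\chi_{\sqrt h}*1_I$. This changes $u$ by at most $C\sqrt h$. We have $\|\Delta_\delta w\|_1\le\|w''\|_1\le C/\sqrt h$, and $w_y=0$ for $y\notin\Lambda$. By Lemma 4.2,
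$$|\mathcal G^\Lambda H(B)|\le C(h^{-1/2}+|B|+N(B))$$
for every finite $B\subset\Lambda$. Integrate over $[t,t']$ and use Lemma 4.1. ∎

## 5. The nearest neighbor model along a subsequence

In this section the model is nearest neighbor. Lemmas 5.1, 5.4 and 5.6 are arguments of Durrett [3, 4], arranged so that the estimates are uniform in $\delta$.

Let $r_t$ be the rightmost site at time $t$ of the process started from $(-\infty,0]\cap\delta\mathbb Z$. Filling all sites to the left of $r_s$ at time $s$ shows that
$$r_{s+t}\le r_s+r'_t,\tag{5.1}$$
where $r'_t$ has the law of $r_t$ and is independent of the past up to time $s$.

**Lemma 5.1.** *Uniformly in $\delta\le1$, the following hold.*

*(a) $\mathbb Ee^{r_t}\le e^{Ct}$ and $\mathbb P(\sup_{s\le t}r_s\ge x)\le e^{Ct-x}$.*

*(b) For each $t$, $\mathbb Er_t^2$ is bounded.*

*(c) Increasing $b$ by $\varepsilon$ increases $\mathbb Er_t$ by at least $\varepsilon t$.*

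*Proof.* (a) Without death marks, a half-line remains a half-line. Its endpoint is a random walk that jumps by $\delta$ at rate $\delta^{-2}+b\delta^{-1}$ and by $-\delta$ at rate $\delta^{-2}$. Use the exponential martingale of this walk.

(b) Only the lower tail remains. Follow voter arrows backwards from $(x,t)$. This gives a random walk of variance $2t$, which stays within $2\sqrt t$ of $x$ with probability at least $1/2$. Independently, it avoids all death marks with probability $e^{-t}$, and then its reversal is a path. These events are independent for sites more than $4\sqrt t+2$ apart. Hence $r_t$ has an exponential lower tail, uniformly in $\delta$.

(c) Write $r^A_t$ for the rightmost site of $\xi^A_t$. If $A\subset(-\infty,x-\delta]$, then additivity gives
$$r_t^{A\cup\{x\}}-r_t^A=(r_t^{\{x\}}-r_t^A)_+\ge r_t^{(-\infty,x]}-r_t^{(-\infty,x-\delta]}.$$
The right side has mean $\delta$. Among the additional birth arrows, use only those that point to the right from the current rightmost site. They occur at rate $\varepsilon/\delta$. Inserting them one at a time, in chronological order, increases the expected final edge by at least $\delta$ each time. ∎

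Let $\rho_\delta(t)=\mathbb P(0\in\xi_t^{\delta\mathbb Z})$. By a diagonal argument, fix a sequence $\delta_k\to0$ along which $\mathbb Er_n$ and $\rho_{\delta_k}(n)$ converge for all integers $n\ge1$ and all rational $b>0$. Call the limits $m(b,n)$ and $\rho(b,n)$. Define
$$v(b)=\inf_n\frac{m(b,n)}n\in[-\infty,\infty),\qquad c_*=\inf\{b\in\mathbb Q_{>0}:\ v(b)>0\},\tag{5.2}$$
with $\inf\emptyset=\infty$. By Lemma 5.1(c), for rational $b$ we have $v(b)<0$ if $b<c_*$, and $v(b)>0$ if $b>c_*$.

In the rest of this section $\delta=\delta_k$. The next two propositions are what Section 6 needs.

**Proposition 5.2.** *Let $b<c_*$ be rational. There are $C_1,\gamma>0$ such that, for all large $k$, all $t\ge0$ and all lattice intervals $J$ with $|J|\le1$,*
$$\mathbb E|\xi_t^J|\le C_1e^{-\gamma t}.$$

**Proposition 5.3.** *Let $b>c_*$ be rational, let $v=v(b)$, and let $\varepsilon>0$. There is an integer $K$ such that, for all large $T$, the following holds with $S=\lceil7T/v\rceil+1$ and all large $k$. Let $A\subset[-2T,2T]$ be a Borel set with $|A|\ge K$. Let $J\subset[-4T,4T]$ be a lattice interval with $|J|\ge T/(2K)$. Then*
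$$\mathbb E\exp\big(-b|A\cap(\bar\xi_t^J+z)|\big)\le\varepsilon\qquad\text{for all }t\in[S-1,S],\ z\in[0,1].$$

### 5.1. Proof of Proposition 5.2

Choose $n$ with $m(b,n)<0$. For $0<\kappa\le1/2$, Lemma 5.1(a,b) gives
$$\mathbb Ee^{\kappa r_n}\le1+\kappa\mathbb Er_n+C(n)\kappa^2.$$
For a suitable $\kappa$, the right side is bounded by a constant less than $1$ for all large $k$. By (5.1) and Lemma 5.1(a), $\mathbb Ee^{\kappa r_t}$ then decays exponentially in $t$, uniformly in large $k$. Comparing both ends of $\xi_t^J$ with processes started from half-lines gives $\mathbb E|\xi_t^J|\le2\mathbb E(r_t+1)_+$. The claim follows. ∎

### 5.2. Proof of Proposition 5.3

Fix a rational $b>c_*$ and write $v=v(b)>0$. An event holds *with high probability* if its probability tends to $1$ when first $k\to\infty$ and then the time scale tends to infinity.

**Lemma 5.4.** *Let $\gamma>0$. With high probability as $T\to\infty$, there is a path $\pi$ on $[0,T]$ such that $|\pi(s)-vs|\le\gamma T$ for all $s\le T$. The same holds, uniformly, for translates and reflections of this event.*

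*Proof.* Given $a>v$, choose $n_0$ with $m(b,n_0)<an_0$. By (5.1), $r_n$ is at most a sum of $\lfloor n/n_0\rfloor$ independent copies of $r_{n_0}$, plus a remainder with bounded second moment. Hence $\limsup_k\mathbb E(r_n-an)_+=O(\sqrt n)$. Since $a>v$ is arbitrary and $m(b,n)\ge vn$, we get
$$\limsup_k\mathbb E|r_n-vn|=o(n).\tag{5.3}$$

Fix a large integer $M$ and put $n=\lceil T/M\rceil$. Let $\pi$ be a path from $(-\infty,0]$ at time $0$ to $r_{Mn}$ at time $Mn$. By (5.3), the following all hold with high probability:

- $r_{Mn}>vMn-n$;
- $r_{jn}\le vjn+n$ for $0\le j\le M$;
- for $0\le j\le M$, every path that is at or to the left of $vjn-2n$ at time $jn$ is at or to the left of $vMn-n$ at time $Mn$.

On this event, $|\pi(jn)-vjn|\le2n$ for all $j$. Apply Lemma 5.1(a) and its reflection on each interval $[jn,(j+1)n]$. With high probability, $|\pi(s)-vs|\le Cn$ throughout, with $C$ independent of $M$. Take $M$ large. A translation by a non-lattice vector costs at most $\delta$. ∎

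We use the following standard fact about oriented percolation on $\{(i,j)\in\mathbb Z\times\mathbb Z_+:\ i+j\text{ even}\}$, with steps $(i,j)\to(i\pm1,j+1)$.

**Lemma 5.5** ([5, Theorem 4.1]). *For each $M$ there is $\varepsilon_M>0$ with the following property. Suppose that, for every $n$, any $n$ sites at mutual $\ell^\infty$-distance greater than $M$ are all closed with probability at most $\varepsilon_M^n$. Then, with probability at least $1/2$, there is an infinite oriented path of open sites starting at $(0,0)$.*

**Lemma 5.6.** *The limit $\rho_\infty=\lim_{n\to\infty}\rho(b,n)$ is strictly positive.*

*Proof.* Measure time in units of $T$ and space in units of $vT$. Call $(i,j)$ open if, during the time interval $[2j,2j+3]$, there are two paths that stay within $1/10$ of the lines
$$s\mapsto i-1+(s-2j)\qquad\text{and}\qquad s\mapsto i+1-(s-2j),$$
respectively. This event depends only on the marks in $[i-3,i+3]\times[2j,2j+3]$. By Lemma 5.4, we can fix $T$ so that Lemma 5.5 applies with $M=6$ for all large $k$.

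The two paths of an open site $(i,j)$ meet within $1/5$ of time $2j+1$. Suppose that $(i+1,j+1)$ is also open. The right-moving path of $(i,j)$ then meets the left-moving path of $(i+1,j+1)$ within $1/5$ of time $2j+5/2$. This is before the two paths of $(i+1,j+1)$ meet each other. The case of $(i-1,j+1)$ is symmetric.

Thus an infinite open path of sites yields an infinite path of the process. So the process started from $[-2vT,2vT]$ survives with probability at least $1/2$. By additivity, a single site survives with probability at least $c\delta/(vT)$. Since $1-q\le b\delta$, equation (3.3) bounds $\rho_\delta(t)$ below by a positive constant, uniformly in $t$ and large $k$. ∎

*Proof of Proposition 5.3.* First consider $\zeta_t=\xi_t^{\delta\mathbb Z}$ and $X=|A\cap(\bar\zeta_t+z)|$, so that $\mathbb EX=\rho_\delta(t)|A|$.

Fix an integer $n_0$. By Lemma 5.1(a), the probability that some path ending at $(x,n_0)$ leaves $[x-d/3,x+d/3]$ tends to $0$ as $d\to\infty$, uniformly in $\delta$. Since $\zeta_t$ decreases in law, for $t\ge n_0$ and $|x-y|\ge d$ we get
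$$\mathbb P(x,y\in\zeta_t)\le\mathbb P(x,y\in\zeta_{n_0})\le\rho_\delta(n_0)^2+o_d(1).$$
Therefore, for $n_0\le t\le S$,
$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\frac{\rho_\delta(n_0)^2+o_d(1)+2(d+1)/K}{\rho_\delta(S)^2}.$$
As $k\to\infty$, we have $\rho_\delta(n_0)\to\rho(b,n_0)$ and $\rho_\delta(S)\to\rho(b,S)\ge\rho_\infty$. By Lemma 5.6, we may choose $n_0$, then $d$, then $K$, all independent of $S$, so that the ratio is at most $1+\varepsilon/8$ for large $k$. We also require $e^{-b\rho_\infty K/3}\le\varepsilon/4$. Chebyshev's inequality then gives
$$\mathbb Ee^{-bX}\le3\varepsilon/4 .$$

Now take $T$ large. By Lemma 5.4, with probability at least $1-\varepsilon/4$ there are two paths on $[0,S]$ that stay within $T/(8K)$ of the lines of speeds $\pm v$ through the midpoint of $J$. Both start in $J$. At each time $t\in[S-1,S]$, they lie on opposite sides of $[-2T-2,2T+2]$.

Any path that starts outside $J$ and ends in this interval at time $t$ must meet one of them. Hence $\xi_t^J$ and $\zeta_t$ agree on this interval, and the proposition follows. ∎

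## 6. Proof of Theorem 2.2

We compare two independent rescaled processes with the same $b$. The process $\xi=\xi^{A,\Lambda}$ has kernel $p$ and lives on $\delta\mathbb Z$. The process $\xi'$ has kernel $p'$, lives on $\delta'\mathbb Z$ with $\delta'\le\delta$, starts from a finite set $A'$, and is not restricted to an interval. Define
$$U(t,z)=\mathbb E\exp\big(-b|\bar\xi_t\cap(\bar A'+z)|\big),\qquad V(t,z)=\mathbb E\exp\big(-b|\bar A\cap(\bar\xi'_t+z)|\big).$$
The following approximate duality is the central step.

**Proposition 6.1.** *There is a function $e(t,z)\ge0$ such that*
$$|U(t,z)-V(t,z)|\le e(t,z)+Ce^{Ct}|A|\;\mathbb P\big(\operatorname{dist}(\bar\xi'_s+z,\Lambda^c)\le1\text{ for some }s\le t\big)$$
*and, for every $T>0$,*
$$\int_0^T\!\!\int_{\mathbb R}e(t,z)\,dz\,dt\le Ce^{CT}|A|\,|A'|\,\delta^{1/3}.$$
*If $\Lambda=\mathbb R$, the probability term is absent.*

We first deduce Theorem 2.2. In Sections 6.1 and 6.2, $\xi'$ is the nearest neighbor model with $\delta'=\delta_k$, where $k=k(\delta)$ is chosen so that $\delta_k\le\delta$. The proof of Proposition 6.1 is given in Section 6.3.

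### 6.1. Extinction for $b<c_*$

Let $b<c_*$ be rational and let $\Lambda=\mathbb R$. Take $A$ and $A'$ to be lattice intervals with $|A|,|A'|\in[1/2,1]$.

For $0\le n\le\#A$, concavity gives $1-q^n\ge c\delta n$. By the exact duality (3.2), for $x\in\delta\mathbb Z$,
$$c\delta\,\mathbb E\,\#\big(\xi_t^{\{0\}}\cap(A+x)\big)\le(1-q)\,\mathbb P(0\in\xi_t^{A+x}).$$
Summing over $x$ yields $\mathbb E\,\#\xi_t^{\{0\}}\le C\,\mathbb E|\xi_t^A|$.

Next, $1-e^{-bu}$ is comparable to $u$ on $[0,1]$, and $\int|B\cap(B'+z)|\,dz=|B||B'|$ for Borel sets $B,B'$. Hence
$$\mathbb E|\xi^A_t|\le C\int(1-U(t,z))\,dz,\qquad\int(1-V(t,z))\,dz\le b\,\mathbb E|\xi'_t| .$$
Propositions 5.2 and 6.1 now give
$$\int_T^{T+1}\mathbb E\,\#\xi_t^{\{0\}}\,dt\le CC_1e^{-\gamma T}+Ce^{CT}\delta^{1/3}.$$
Choose $T$ large. For all small $\delta$ the right side is less than $1$, so $\mathbb E\,\#\xi_t^{\{0\}}<1$ for some $t>0$. By additivity,
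$$\mathbb E\,\#\xi_{nt}^{\{0\}}\le(\mathbb E\,\#\xi_t^{\{0\}})^n\to0 .$$
Thus the process dies out for all small $\delta$.

### 6.2. Survival for $b>c_*$

Let $b>c_*$ be rational and let $\varepsilon>0$. Take $K$, a large $T$, and $S$ as in Proposition 5.3. Put $\Lambda=[-MT,MT]$, where $M$ is an integer chosen below.

Let $A\subset\delta\mathbb Z$ satisfy $\bar A\subset[-2T,2T]$ and $|A|\ge K$. Let $I\subset[-3T-1,3T+1]$ be an interval of length $T/K$. Choose a lattice interval $A'\subset\delta_k\mathbb Z$ with $|A'|\ge T/(2K)$ and $\bar A'+z\subset I$ for all $z\in[0,1]$. Then
$$u(t):=\mathbb E\exp(-b|\bar\xi_t^{A,\Lambda}\cap I|)\le U(t,z),\qquad z\in[0,1].$$

For $t\le S$ and $z\in[0,1]$, Lemma 5.1(a) bounds the probability term in Proposition 6.1 by $CTe^{CS-(M-4)T}$. Since $S\le8T/v$ for large $T$, we can choose $M$ depending only on $b$, $v$ and $p$ so that this is at most $CTe^{-T}$. In particular, $M$ does not depend on $\varepsilon$. Enlarging $T$, we make the term at most $\varepsilon$.

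By Proposition 5.3, $V(t,z)\le\varepsilon$ on $[S-1,S]\times[0,1]$ for all small $\delta$. Average over $t\in[S-h,S]$ and $z\in[0,1]$, and apply Lemma 4.3. This gives
$$u(S)\le2\varepsilon+Ch^{-1}T^2e^{CS}\delta^{1/3}+CTe^{CS}\sqrt h .$$
Choose $h$ small and then $\delta$ small. We obtain $u(S)\le4\varepsilon$, uniformly in $A$ and $I$. In particular,
$$\mathbb P\big(|\bar\xi_S^{A,\Lambda}\cap I|<1\big)\le4e^b\varepsilon.\tag{6.1}$$

Call a configuration $\xi$ *rich at* $x$ if $|\bar\xi\cap[x-T,x+T]|\ge K$. Suppose that $\xi_0$ is rich at $x$. After a lattice translation we may assume $|x|\le\delta$. Let $A$ consist of the sites of $\xi_0$ whose cells meet $[x-T,x+T]$.

Cut $[x+T,x+3T]$ into $2K$ intervals of length $T/K$. By (6.1) and Markov's inequality, with probability at least $1-8e^b\varepsilon$ at least $K$ of them meet $\bar\xi_S^{A,\Lambda}$ in measure at least $1$. The same holds on the left. So, with probability at least $1-16e^b\varepsilon$, the configuration $\xi_S^{A,\Lambda}$ is rich at both $x-2T$ and $x+2T$. Given $\xi_0$, this event depends only on the marks in $[x-(M+1)T,x+(M+1)T]\times[0,S]$.

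Now start the unrestricted process from a finite set that is rich at $0$. Call $(i,j)$ closed if $\xi_{jS}$ is rich at $2iT$ and the corresponding event fails during $[jS,(j+1)S]$. Given the past up to time $jS$, sites in layer $j$ at distance greater than $M+1$ are independent, and each is closed with probability at most $16e^b\varepsilon$.

Choose $\varepsilon$ with $16e^b\varepsilon\le\varepsilon_{M+1}$. By Lemma 5.5 there is an infinite open path with probability at least $1/2$. Along this path $\xi_{jS}$ is rich at $2iT$. Thus the process survives for all small $\delta$.

*Proof of Theorem 2.2.* Combine Sections 6.1 and 6.2 with (3.3) and monotonicity in $b$. For every kernel $p$, the critical value of $b$ tends to $c_*\in[0,\infty]$ as $\delta\to0$. Since $b=\lambda\sigma/\sqrt{2\theta}$, this is the asserted limit. Theorem 2.1 shows that $c_*\in[1,\sqrt2]$. ∎

### 6.3. Proof of Proposition 6.1

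Put $\eta=\delta^{1/3}$. For finite $B\subset\delta\mathbb Z$ and $B'\subset\delta'\mathbb Z$, define
$$H_z(B,B')=\exp\Big(-b\int_{\bar B}\int_{\bar B'}\chi_\eta(x-y-z)\,dy\,dx\Big),$$
$$\Gamma_z(B,B')=b\int_{\bar B}\int_{\bar B'}(\chi_\eta-\chi_\eta'')(x-y-z)\,dy\,dx .$$
Write $Q(B)=|B|+N(B)$, and define $Q(B')$ in the same way using $p'$.

**Lemma 6.2.** *Let $\mathcal G$ act on $B$ and let $\mathcal G'$ act on $B'$. Then*
$$\int_{\mathbb R}\big|\mathcal GH_z(B,B')-\mathcal G'H_z(B,B')\big|\,dz\le C\eta\,Q(B)Q(B').$$

*Proof.* Let $w=\chi_\eta*1_{\bar B'}$. By (4.1),
$$\|w\|_1=|B'|,\qquad\|w'\|_1\le CN(B'),\qquad\|w'''\|_1\le C\eta^{-2}N(B').$$
Apply Lemma 4.2 to $w(\cdot-z)$, and estimate each term in $L^1(dz)$.

Since $\sum_jj^2p(j)=2$, Taylor's formula gives $\|\Delta_\delta w-w''\|_1\le C\delta\|w'''\|_1$. So the first term in Lemma 4.2 differs from $\Gamma_z$ by at most $C\delta\eta^{-2}|B|N(B')$ in $L^1(dz)$.

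In the second term, $w_x^2-w_y^2$ has $L^1(dz)$ norm at most $C\delta N(B')$ whenever $p_{xy}>0$. The product $w_y(1-w_y)$ vanishes unless $y-z$ is within $\eta+\delta$ of $\partial\bar B'$, so its norm is at most $C\eta N(B')$. The second term therefore contributes at most $C\eta N(B)N(B')$.

The remainder contributes at most $C\delta Q(B)|B'|$. Since $H_z\le1$ and $\delta\eta^{-2}=\eta$, we obtain
$$\int|\mathcal GH_z-\Gamma_zH_z|\,dz\le C\eta\,Q(B)Q(B').$$
Both $\chi_\eta$ and $\chi_\eta''$ are even, and $\delta'\le\delta$. So the same argument gives this bound for $\mathcal G'$, with the same $\Gamma_z$. Subtracting proves the lemma. ∎

By independence and Dynkin's formula, the function $s\mapsto\mathbb EH_z(\xi_s,\xi'_{t-s})$ is absolutely continuous, and
$$\mathbb EH_z(\xi_t,A')-\mathbb EH_z(A,\xi'_t)=\int_0^t\mathbb E\big[(\mathcal G^\Lambda-\mathcal G')H_z(\xi_s,\xi'_{t-s})\big]ds.\tag{6.2}$$

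By Lemma 4.2, $|(\mathcal G^\Lambda-\mathcal G)H_z(\xi_s,\xi'_{t-s})|$ is at most $C\Phi(\xi_s)$. It vanishes unless $\bar\xi'_{t-s}+z$ is within distance $1$ of $\Lambda^c$. By independence and (4.3), its contribution to (6.2) is bounded by the probability term in the proposition.

Let $e_1(t,z)=\int_0^t\mathbb E|(\mathcal G-\mathcal G')H_z(\xi_s,\xi'_{t-s})|\,ds$. By Lemma 6.2, independence and (4.3),
$$\int_0^T\!\!\int e_1\,dz\,dt\le C\eta\int_0^T\mathbb EQ(\xi_s)\,ds\int_0^T\mathbb EQ(\xi'_s)\,ds\le C\eta\,e^{CT}|A||A'|.$$

It remains to remove the smoothing. By (4.1), $\|\chi_\eta*1_{\bar B}-1_{\bar B}\|_1\le C\eta N(B)$, and likewise for $B'$. Hence
$$\int\Big|H_z(B,B')-e^{-b|\bar B\cap(\bar B'+z)|}\Big|\,dz\le C\eta\min\big\{N(B)|B'|,\ |B|N(B')\big\}.$$
Use the first bound for $(\xi_t,A')$ and the second for $(A,\xi'_t)$. By (4.3), the function
$$e_2(t,z)=|\mathbb EH_z(\xi_t,A')-U(t,z)|+|\mathbb EH_z(A,\xi'_t)-V(t,z)|$$
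has integral at most $C\eta\,e^{CT}|A||A'|$ over $[0,T]\times\mathbb R$. The proposition follows with $e=e_1+e_2$. ∎
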